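\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\os}{\bar{\sigma}}

\begin{document}
\title{Backward Stochastic Differential Equations Driven by $G$-Brownian Motion with Reflection in a Convex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the closed convex sets in $\R^n$, with non-empty interior, in which a backward stochastic differential equation driven by $G$-Brownian motion can be reflected along the normal. Under a linear expectation every such set is admissible. Under any amount of volatility uncertainty, the Skorohod condition gives uniqueness, and the penalized solutions converge, if and only if the set is defined by inequalities $\pm y_i\pm y_j\le c$ after a rescaling of the coordinates. In particular, both properties fail for the disc. We also determine when the limit satisfies the approximate Skorohod condition, and when this condition gives uniqueness.
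\end{abstract}

\textbf{Key words}: $G$-expectation, reflected backward SDE, convex set, penalization, viscosity solution

\textbf{MSC-classification}: 60H10, 60G65, 35D40

\section{Introduction}

Let $D\subset\R^n$ be a closed convex set with non-empty interior, and let $N(y)$ be its outward normal cone at $y$. Gegout-Petit and Pardoux \cite{GP} considered the reflected backward stochastic differential equation (BSDE)
\[
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds-\int_t^T p_sds-\int_t^T Z_sdB_s,\qquad Y_t\in D,\quad p_t\in N(Y_t).
\]
For a Lipschitz generator they showed that there is exactly one solution and that penalization converges to it. The shape of $D$ plays no role. Pardoux and R\u{a}\c{s}canu \cite{PR} extended the result to subdifferential operators.

Peng's $G$-expectation \cite{P} describes volatility uncertainty. BSDEs driven by $G$-Brownian motion ($G$-BSDEs) were solved by Hu, Ji, Peng and Song \cite{HJPS1,HJPS2}. They contain an extra term $K$, which is a non-increasing $G$-martingale. Liu \cite{Liu} treated systems, in which each coordinate $Y^i$ has its own $K^i$.

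Reflection has been added to this theory in several steps. A lower obstacle was studied by Li, Peng and Soumana Hima \cite{LPS}, and an upper one by Li and Peng \cite{LP}. Li and Song \cite{LS} solved the problem with two obstacles by means of an \emph{approximate Skorohod condition}. Later work covers systems with one obstacle for each coordinate \cite{LL} and quadratic generators \cite{LLZ}. In all these papers each coordinate is kept in an interval of its own. Forward equations driven by $G$-Brownian motion can be reflected in much more general domains \cite{LinS}. As far as we know, it has remained open whether the theorem of Gegout-Petit and Pardoux holds under $G$-expectation.

We show that it does not, and we find all the sets for which the theory survives. Call $D$ \emph{balanced} if, for some weights $w_1,\dots,w_n>0$, it is an intersection of half-spaces
\[
\Big\{y:\ \pm\frac{y_i}{w_i}\pm\frac{y_j}{w_j}\le c\Big\},
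\]
where $i=j$ is allowed. For every non-degenerate $G$ which is not linear, Theorem \ref{main} gives the following classification.
\begin{itemize}
\item The Skorohod condition gives uniqueness if and only if $D$ is balanced. The same condition characterizes the convergence of the penalized solutions.
\item Penalization always produces a solution with the approximate Skorohod condition if and only if $D$ is balanced and stable under the coordinatewise maximum.
\item The approximate Skorohod condition gives uniqueness if and only if $D$ is a product of intervals.
\end{itemize}
Thus, for $n\ge2$, the problem is ill-posed in a ball and in every other set which is not a polyhedron. The reason is that different coordinates of $Y$ may follow different worst-case volatilities. The conditional $G$-expectation therefore contracts weighted maximum norms, while the projection onto $D$ contracts the Euclidean norm. The balanced sets are those for which the two are compatible.

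The proof has two parts.

\textbf{Stage 1.} For balanced sets we derive an estimate which is uniform in the penalization parameter. The usual Cauchy argument is not available, because a sum of non-increasing $G$-martingales need not be a $G$-martingale. We reduce convergence to a uniqueness theorem for a fully nonlinear system which need not preserve any order. That theorem rests on a version of the Crandall--Ishii lemma for finitely many pairs of functions at once.

\textbf{Stage 2.} If $D$ is not balanced, each coordinate of the difference of two solutions can be enlarged by pressing both solutions against a suitable part of $\partial D$. Volatility uncertainty lets each coordinate select its own most favourable scenario. Repeating this infinitely often gives two solutions with the same data.

Several ingredients come from the theory of accretive operators. The inequality that identifies the limit is modelled on B\'enilan's integral solutions, and its proof uses a corrector as in Evans \cite{E}. The truncation in Lemma \ref{proj} goes back to B\'enilan and Crandall \cite{BC}. The search for a norm adapted to the reflection recalls the work of Dupuis and Ishii \cite{DI} on the Skorohod map. For $D=\{y_1\le y_2\}$, the associated PDE is a parabolic form of the two membranes problem of \cite{CDS}.

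Section 2 collects the known results that we use. Section 3 contains the formulation, the main theorem and the a priori estimates. The main theorem is proved in Section 4.

\section{Preliminaries}

Let $B$ be a $d$-dimensional $G$-Brownian motion on $\Omega_T=C_0([0,T];\R^d)$, with conditional expectations $\E_t$; see \cite{P}. Throughout, we assume that $G$ is \emph{not linear} and that, for some $\sigma_0>0$,
\[
G(M)-G(M')\ge\tfrac12\sigma_0^2\,\mathrm{tr}(M-M')\quad\text{for } M\ge M'.
\]
We have $\E=\max_{P\in\mathcal P}E_P$, where $\mathcal P$ is the set of all probability measures dominated by $\E$. Identities are understood quasi-surely.

The spaces $L_G^\alpha$, $M_G^\alpha$, $H_G^\alpha$ and $S_G^\alpha$ are those of \cite{HJPS1}. The $\alpha$-th powers of their norms are
\[
\E[|\xi|^\alpha],\qquad \E\Big[\int_0^T|\eta_t|^\alpha dt\Big],\qquad \E\Big[\Big(\int_0^T|\eta_t|^2dt\Big)^{\alpha/2}\Big],\qquad \E[\sup_t|\eta_t|^\alpha].
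\]
We write $M_G^0$ for the step processes with bounded Lipschitz cylinder values. The same symbols are used for vectors, on which $\E_t$ acts coordinatewise. Let $\cK$ be the set of processes $K$ whose coordinates are non-increasing $G$-martingales, with $K_0=0$ and $K_T\in L_G^2$.

\begin{theorem}[\cite{S11}; see also \cite{Liu}]\label{doob}
For $1\le\alpha<\alpha'$, we have $\E[\sup_t\E_t[|\eta|^\alpha]]\le C\|\eta\|_{L_G^{\alpha'}}^{\alpha}$.
\end{theorem}

\begin{lemma}[\cite{HJPS1}]\label{mart}
(i) Let $\alpha>1$ and $X\in S_G^\alpha$. Let $K,K'$ be non-increasing $G$-martingales starting from $0$, with terminal values in $L_G^{\alpha/(\alpha-1)}$. Then $\int X^+dK+\int X^-dK'$ is a non-increasing $G$-martingale.

(ii) If $\eta\in L_G^1$ is bounded, then $\E_t[\eta]=\E[\eta]+\int_0^tZ_sdB_s+K_t$ with $K\in\cK$, and $\|Z\|_{H_G^\alpha}+\|K_T\|_{L_G^\alpha}\le C_\alpha\|\eta\|_\infty$ for all $\alpha>1$.
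\end{lemma}

Generators are always diagonal in $z$. This means that $f^i(t,y,z)=f^i(t,y,z^i)$, where $z^i\in\R^d$ is the $i$-th row of $z$.

\begin{theorem}[\cite{Liu,HJPS2}]\label{liu}
Let $\beta>2$ and $\xi\in L_G^\beta$. Let $f$ be uniformly Lipschitz in $(y,z)$, with $f(\cdot,y,z)\in M_G^\beta$. The system
\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_sdB_s-(K_T-K_t)
\]
has a unique solution in $S_G^2\times H_G^2\times\cK$, and $(Y,Z,K_T)\in S_G^\alpha\times H_G^\alpha\times L_G^\alpha$ for all $\alpha<\beta$.

Suppose that $f=F(y,z)$ is deterministic and that $g$ is bounded and Lipschitz. Let $u(t,x)$ be the initial value of the solution on $[0,t]$ with terminal value $g(x+B_t)$. Then $u$ is continuous, and $Y_t=u(T-t,x+B_t)$ when $\xi=g(x+B_T)$. Each $u^i$ is a viscosity solution of
\[
\partial_tu^i=G(\nabla_x^2u^i)+F^i(u,\nabla_xu^i),
\]
the other coordinates being regarded as given. The representation of $Y$ remains valid on $[t_0,T]$ if $F$ and $g$ depend in a Lipschitz way on a parameter in $L_G^2(\Omega_{t_0})$.
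\end{theorem}

Since $G$ is not linear, there is a unit vector $e$ such that $W=e\cdot B$ is a scalar $G$-Brownian motion with volatility bounds $0<\us<\os$. Put
\begin{equation}\label{Delta}
\Sigma=\os^2-\us^2,\qquad \Delta_t=\os^2t-\langle W\rangle_t,\qquad \Delta'_t=\Sigma t-\Delta_t .
\end{equation}
Both $-\Delta$ and $-\Delta'$ are non-increasing $G$-martingales.

\begin{lemma}[\cite{HWZ,PZ}]\label{coin}
For $s<t$, the variable $\zeta=1_{\{W_t>W_s\}}$ belongs to $L_G^1$. Moreover, $\E[\zeta]=\bar\pi:=\os/(\os+\us)$ and $-\E[-\zeta]=\underline\pi:=1-\bar\pi$.
\end{lemma}

\section{$G$-BSDE with reflection in a convex set}

\subsection{Formulation and main result}

Let $D\subset\R^n$ be closed and convex, with non-empty interior. Fix $\beta>4$. By \emph{data} we mean a pair $(\xi,f)$ such that
\begin{description}
\item[(A1)] $f^i(\cdot,y,z^i)\in S_G^\beta$ for all $i,y,z^i$;
\item[(A2)] $|f^i(t,y,z^i)-f^i(t,\bar y,\bar z^i)|\le\kappa(|y-\bar y|+|z^i-\bar z^i|)$ for some $\kappa>0$;
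\item[(A3)] $\xi\in L_G^\beta$ and $\xi\in D$.
\end{description}
A \emph{solution} is a triple $(Y,Z,A)\in S_G^2\times H_G^2\times S_G^2$ with
\begin{equation}\label{eq}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_sdB_s+A_T-A_t,\qquad Y_t\in D,
\end{equation}
which satisfies one of the following two conditions.

\medskip\noindent\textbf{Condition} (SC): $A_t=-\int_0^tp_sds-K_t$, where $K\in\cK$, $p\in M_G^2$ and $p_t\in N(Y_t)$ for a.e.\ $t$.

\medskip\noindent\textbf{Condition} (ASC): There are finite variation processes $\Lambda^m\in S_G^2$ starting from $0$, and $K^m\in\cK$, such that
\begin{itemize}
\item $\sup_m\E[\mathrm{Var}_0^T(\Lambda^m)^2+|K_T^m|^2]<\infty$;
\item $\Lambda^m-K^m\to A$ in $S_G^2$;
\item $\E\big[\sup_{x\in C([0,T];D)}\int_0^T(Y_s-x_s)\cdot d\Lambda_s^m\big]\to0$.
\end{itemize}

Condition (SC) is the Skorohod condition of \cite{GP,PR}, and it implies (ASC). For $D=[L,U]$, the supremum above equals $\int(Y-L)d\Lambda^{m,+}+\int(U-Y)d\Lambda^{m,-}$, so we recover the approximate Skorohod condition of order two in \cite{LS}.

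Let $\Pi$ be the Euclidean projection onto $D$. The penalized equations are
\begin{equation}\label{pen}
Y_t^m=\xi+\int_t^T\big(f(s,Y_s^m,Z_s^m)-p_s^m\big)ds-\int_t^TZ_s^mdB_s-(K_T^m-K_t^m),\qquad p^m=m(Y^m-\Pi Y^m).
\end{equation}
They are uniquely solvable by Theorem \ref{liu}. We set $A_t^m=-\int_0^tp_s^mds-K_t^m$.

For $w\in(0,\infty)^n$, let
\[
\cL=\{\pm e_i/w_i:1\le i\le n\},\qquad \|y\|=\max_{\ell\in\cL}\ell\cdot y=\max_i|y_i|/w_i .
\]

\begin{definition}
The set $D$ is \emph{balanced} if, for some $w$, it is an intersection of half-spaces $\{(\ell+\ell')\cdot y\le c\}$ with $\ell,\ell'\in\cL$. It is \emph{max-closed} if it contains the coordinatewise maximum of any two of its points.
\end{definition}

\begin{theorem}\label{main}
(a) The following statements are equivalent.
\begin{enumerate}
\item[(i)] $D$ is balanced.
\item[(ii)] For all data, there is at most one solution satisfying (SC).
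\item[(iii)] For all data with $f$ independent of $z$, the sequence $Y^m$ converges in $S_G^2$.
\end{enumerate}
If they hold, the limit in (iii) takes values in $D$, and it agrees with the solution satisfying (SC) whenever the latter exists.

If they fail, there are two solutions satisfying (SC) for some constant $\xi$ and some generator $f=f(t,\omega)\in\bigcap_\alpha S_G^\alpha$. There are also data, with $f=f(t,\omega)$, for which no subsequence of $Y^m_{T/2}$ converges in $L_G^1$.

(b) The set $D$ is balanced and max-closed if and only if, for all data, $(Y^m,Z^m,A^m)$ converges in $S_G^2\times H_G^2\times S_G^2$ to a solution satisfying (ASC).

(c) The set $D$ is a product of intervals if and only if, for all data, there is at most one solution satisfying (ASC).
\end{theorem}

\begin{remark}
The three classes are distinct and do not depend on $G$. For $n\ge2$, the cone $\{y_1\le\dots\le y_n\}$ is balanced and max-closed, but it is not a product of intervals. The simplex $\{y\ge0:\sum y_i\le1\}$ is balanced but not max-closed for $n=2$, and it is not balanced for $n\ge3$. Even the half-space $\{y_1+y_2+y_3\ge0\}$ is not balanced.
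\end{remark}

\begin{remark}
The set $D$ is fixed, whereas the obstacles in \cite{LS} are processes. We do not claim that the limit in (b) satisfies (SC). Our counterexamples are path dependent, so they leave open the question of uniqueness for Markovian data.
\end{remark}

\subsection{Some a priori estimates}

From now on, $C$ denotes a constant which does not depend on $m$. A map is called \emph{nonexpansive} if it is $1$-Lipschitz for $\|\cdot\|$.

\begin{lemma}\label{proj}
Let $D$ be balanced with weights $w$. Then $\Pi$ is nonexpansive. Moreover, $D$ is max-closed if and only if it has no facet with outward normal $e_i/w_i+e_j/w_j$, $i\ne j$.
\end{lemma}

\begin{proof}
Let $a=\Pi y$, $b=\Pi y'$ and $r=\|y-y'\|$. The function $\theta(s)=\mathrm{sgn}(s)(|s|-r)^+$ is odd, non-decreasing and $1$-Lipschitz. Define $v$ by $\ell\cdot v=\theta(\ell\cdot(a-b))$ for all $\ell\in\cL$. Then $(\ell+\ell')\cdot v$ lies between $0$ and $(\ell+\ell')\cdot(a-b)$. Hence $a-v$ and $b+v$ belong to $D$, which gives $(y-a)\cdot v\ge0\ge(y'-b)\cdot v$. Therefore
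\[
0\ge\sum_iv_i\big((a_i-b_i)-(y_i-y_i')\big)\ge\sum_i|v_i|(|a_i-b_i|-rw_i)=|v|^2 .
\]
So $v=0$, that is, $\|a-b\|\le r$.

Suppose that $D$ has a facet of the stated kind. It contains two points $b\pm\ep(w_ie_i-w_je_j)$, and their maximum is outside $D$. If there is no such facet, then the half-space of each facet is max-closed, and so is $D$.
\end{proof}

\begin{proposition}\label{stab}
Let $m\ge0$, let $f$ satisfy (A2), and let $\Pi$ in \eqref{pen} be any nonexpansive map. Suppose that $(Y,Z,K)$ and $(Y',Z',K')$ in $S_G^2\times H_G^2\times\cK$ solve \eqref{pen} with terminal values $\xi,\xi'$ and generators $f$, $f+h$, where $h\in M_G^2$. The terminal values need not lie in $D$. Then
\begin{equation}\label{est}
|Y_t-Y_t'|^2\le C\,\E_t\Big[|\xi-\xi'|^2+\int_t^Tg_sds\Big]
\end{equation}
both for $g=|h|^2$ and for $g=|Y-Y'||h|$. The constant depends only on $T,\kappa,\sigma_0$ and $w$.
\end{proposition}

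\begin{proof}
Put $\rho=\|Y-Y'\|$. Fix $i$, and let $\delta=(Y^i-Y'^i)/w_i$ and $\hat Z=(Z^i-Z'^i)/w_i$. We apply It\^o's formula to $e^{-ms}\delta_s^2$ on $[t,T]$. Apart from the factor $e^{-ms}$, the discount and the penalty contribute
\[
m\delta^2-2m\delta^2+2m\delta(\Pi Y-\Pi Y')_i/w_i\le m\rho^2 .
\]
The generators contribute at most $C\rho^2+Cg+\sigma_0^2|\hat Z|^2$, and the last term is absorbed by the quadratic variation. Also, $\delta\,d(K^i-K'^i)\ge\delta^+dK^i+\delta^-dK'^i$. We take conditional expectations, use Lemma \ref{mart}(i), and then maximize over $i$. With $\mu=m+C$, this gives
\begin{equation}\label{gron}
e^{-mt}\rho_t^2\le\E_t\Big[e^{-mT}\rho_T^2+\int_t^Te^{-ms}(\mu\rho_s^2+Cg_s)ds\Big].
\end{equation}
Keeping the same $C$, define
\[
I_t=\int_0^tCe^{Cs}g_sds,\qquad M_t=\E_t[e^{CT}\rho_T^2+I_T],\qquad R_t=e^{-Ct}(M_t-I_t).
\]
Integration by parts in the terms containing $I$ yields
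\[
e^{-mT}R_T+\int_t^Te^{-ms}(\mu R_s+Cg_s)ds-e^{-mt}R_t=e^{-\mu T}(M_T-M_t)+\int_t^T\mu e^{-\mu s}(M_s-M_t)ds.
\]
By sublinearity, $\E_t$ of the right-hand side is non-positive. Since $R_T=\rho_T^2$, comparison with \eqref{gron} shows that
\[
\E[(\rho_t^2-R_t)^+]\le\mu\int_t^T\E[(\rho_s^2-R_s)^+]ds.
\]
Gronwall's lemma gives $\rho^2\le R$, which is \eqref{est}.
\end{proof}

A constant $y^*\in D$ solves \eqref{pen} with generator $f+h$, where $h=-f(\cdot,y^*,0)$. So, when $\Pi$ is nonexpansive, Proposition \ref{stab} and Theorem \ref{doob} give
\begin{equation}\label{mom}
\sup_m\|Y^m\|_{S_G^\alpha}<\infty\quad\text{for }\alpha<\beta .
\end{equation}

\begin{proposition}\label{cons}
Let $D$ be balanced, and let $(Y,Z,A)$ be a solution satisfying (SC). Then $Y_t^m\to Y_t$ in $L_G^2$ for every $t$. In particular, there is at most one such solution.
\end{proposition}

\begin{proof}
Given $\ep>0$, choose $q_t=\int_0^t\dot q_sds$ with $\dot q\in M_G^0$ and $\|p-q\|_{M_G^2}\le\ep$. Let $Y'=Y+q/m$. Then $(Y',Z,K)$ solves \eqref{pen} with terminal value $\xi+q_T/m$ and generator $f+h$, where
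\[
h=f(\cdot,Y,Z)-f(\cdot,Y',Z)-\dot q/m+m(Y'-\Pi Y')-p.
\]
We have $\Pi(Y+p/m)=Y$, and $I-\Pi$ is $1$-Lipschitz for the Euclidean norm. Hence $|m(Y'-\Pi Y')-p|\le|q-p|$. By \eqref{est}, $\limsup_m\E[|Y_t^m-Y_t|^2]\le C\ep^2$. Thus $Y$ is determined by the data. So are $Z$ and $A$, by the uniqueness of the semimartingale decomposition under each $P\in\mathcal P$.
\end{proof}

\section{Proof of the main result}

\subsection{Convergence of $Y^m$}

The result of this subsection does not require the reflection to be normal.

\begin{theorem}\label{conv}
Let $\Pi:\R^n\to D$ be nonexpansive and equal to the identity on $D$. Assume that $\Pi$ is constant on the segment $[y,\Pi y]$ for every $y$. If $f$ does not depend on $z$, or if $\sup_m\|Z^m\|_{H_G^4}<\infty$, then $Y^m$ converges in $S_G^2$ to a process with values in $D$.
\end{theorem}

\begin{remark}
The assumptions on $\Pi$ also hold for the oblique reflection of optimal switching. There $\Pi_i(y)=\max_j(y_j-c_{ij})$, with $c_{ii}=0$ and $c_{ik}\le c_{ij}+c_{jk}$.
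\end{remark}

We begin with a variant of the Crandall--Ishii lemma \cite{CIL}. Its point is that the same contact points and the same test functions serve all active indices.

\begin{lemma}\label{jets}
Let $\varphi_\ell,\psi_\ell$, $\ell\in\cL$, be continuous, and let $\chi$ be $C^2$. Suppose that
\[
\max_\ell\{\varphi_\ell(\zeta)+\psi_\ell(\zeta')\}-\chi(\zeta,\zeta')
\]
has a local maximum at $(\zeta_0,\zeta_0')$. For every $r>0$, there are a point $(\zeta_1,\zeta_1')$ within distance $r$ of it and quadratic polynomials $\Phi,\Psi$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\ell$ which maximizes $\varphi_\ell(\zeta_1)+\psi_\ell(\zeta_1')$, the function $\varphi_\ell-\Phi$ has a local maximum at $\zeta_1$, and $\psi_\ell-\Psi$ has one at $\zeta_1'$.
\item[(ii)] $|(\nabla\Phi(\zeta_1),\nabla\Psi(\zeta_1'))-\nabla\chi(\zeta_0,\zeta_0')|\le r$ and $\mathrm{diag}(\nabla^2\Phi,\nabla^2\Psi)\le\nabla^2\chi(\zeta_0,\zeta_0')+rI$.
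\end{enumerate}
\end{lemma}

\begin{proof}
We work on small closed balls and make the maximum strict by adding a quartic term to $\chi$. Let
\[
\hat\varphi_\ell(\zeta)=\max_{\tilde\zeta}\{\varphi_\ell(\tilde\zeta)-|\zeta-\tilde\zeta|^2/(2\delta)\},
\]
and define $\hat\psi_\ell$ in the same way. The functions $\Theta_\ell(\zeta,\zeta')=\hat\varphi_\ell(\zeta)+\hat\psi_\ell(\zeta')$ are semiconvex. For small $\delta$, the function $\max_\ell\Theta_\ell-\chi$ has a local maximum near $(\zeta_0,\zeta_0')$. We make it strict by a second quartic term.

By Jensen's lemma \cite[Lemma A.3]{CIL}, the nearby local maximum points of small linear perturbations of this function form a set of positive measure. By the theorems of Alexandrov and Lebesgue, we can choose such a point $(\bar\zeta,\bar\zeta')$ with two further properties. All the functions $\hat\varphi_\ell,\hat\psi_\ell$ have second order expansions there, and it is a density point of each set $\{\Theta_\ell=\Theta_{\ell'}\}$ which contains it.

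Let $S$ be the set of indices which maximize $\Theta_\ell(\bar\zeta,\bar\zeta')$. At a density point of its zero set, a function can only have the zero second order expansion. Hence the gradient $q$ and the Hessian $M$ of $\hat\varphi_\ell$ at $\bar\zeta$ are the same for all $\ell\in S$. The same is true of the gradient $q'$ and the Hessian $M'$ of $\hat\psi_\ell$ at $\bar\zeta'$. By maximality, $q,q',M,M'$ satisfy the inequalities in (ii) with $r/2$, provided that $\delta$ and the perturbations are small.

For $\ell\in S$, differentiability forces the maxima defining $\hat\varphi_\ell(\bar\zeta)$ and $\hat\psi_\ell(\bar\zeta')$ to be attained at $\zeta_1=\bar\zeta+\delta q$ and $\zeta_1'=\bar\zeta'+\delta q'$. For every $\ell\in\cL$ we have
\[
\varphi_\ell(\zeta_1)+\psi_\ell(\zeta_1')\le\Theta_\ell(\bar\zeta,\bar\zeta')+\tfrac\delta2(|q|^2+|q'|^2),
\]
with equality if $\ell\in S$. So the maximizing indices at $(\zeta_1,\zeta_1')$ are exactly those in $S$. For these indices,
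\[
\varphi_\ell(\zeta_1+h)-\varphi_\ell(\zeta_1)\le\hat\varphi_\ell(\bar\zeta+h)-\hat\varphi_\ell(\bar\zeta)=q\cdot h+\tfrac12Mh\cdot h+o(|h|^2).
\]
Take $\Phi$ with gradient $q$ at $\zeta_1$ and Hessian $M+\frac r2I$, and choose $\Psi$ likewise.
\end{proof}

\begin{lemma}\label{markov}
Let $\Pi$ be as in Theorem \ref{conv}. Let $f=F(y,z)$ be deterministic, and let $g:\R^d\to D$ be bounded and Lipschitz. Let $u^m$ be the functions which Theorem \ref{liu} associates with \eqref{pen}. Then $u^m$ converges boundedly and locally uniformly on $[0,T]\times\R^d$. The limit takes values in $D$ and is Lipschitz in $x$.
\end{lemma}

\begin{proof}
\emph{Step 1. Compactness.} By \eqref{est}, the $u^m$ are uniformly Lipschitz in $x$. Comparison with the constant $g(x)\in D$ gives $|u^m(h,x)-g(x)|\le C\sqrt h$. The flow property and \eqref{est} then give $|u^m(t+h,x)-u^m(t,x)|\le C\sqrt h$. It remains to show that subsequential limits take values in $D$ and coincide.

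For $\ell=ce_i\in\cL$, put $H_\ell(y,q,M)=c\,[G(M/c)+F^i(y,q/c)]$. This function is Lipschitz, it is non-decreasing in $M$, and $H_{-\ell}(y,q,M)=-H_\ell(y,-q,-M)$. If $\phi$ is smooth and $\ell\cdot u^m-\phi$ has an interior local maximum, then at that point
\begin{equation}\label{visc}
\partial_t\phi-H_\ell(u^m,\nabla_x\phi,\nabla_x^2\phi)+m\,\ell\cdot(u^m-\Pi u^m)\le0 .
\end{equation}
Let $u$ be a subsequential limit and write $\zeta=(t,x)$. Suppose that $u(\zeta_0)\notin D$ at an interior point. Then, for some $\ell$, the quantity $\ell\cdot(u^m-\Pi u^m)$ stays above a positive constant near $\zeta_0$ along the subsequence. This contradicts \eqref{visc} for $\phi=R|\zeta-\zeta_0|^2$, with $R$ large and fixed. So $u$ takes values in $D$.

\emph{Step 2. An inequality for the limit.} Write $\cL(y)=\{\ell\in\cL:\ell\cdot y=\|y\|\}$. Let $y\in\R^n$, $h>0$, $z=\Pi y$ and $p=(y-z)/h$. We claim that, at any interior local maximum of $\|u-z\|-\phi$,
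\begin{equation}\label{ent}
\ell\cdot p\le H_\ell(u,\nabla_x\phi,\nabla_x^2\phi)-\partial_t\phi\quad\text{for some }\ell\in\cL(u-z).
\end{equation}
We may assume that the maximum is strict. Let $z_m=z+p/m$, so that $\Pi z_m=z$ for large $m$. Along the subsequence, $\|u^m-z_m\|-\phi$ has local maxima at points which converge to the given one. At these points choose $\ell\in\cL(u^m-z_m)$. We may assume that $\ell$ does not depend on $m$. Then $\ell\cdot u^m-\phi$ has a local maximum at the same point, and
\[
m\,\ell\cdot(u^m-\Pi u^m)-\ell\cdot p=m\big(\|u^m-z_m\|-\ell\cdot(\Pi u^m-\Pi z_m)\big)\ge0 .
\]
Letting $m\to\infty$ in \eqref{visc} proves \eqref{ent}.

\emph{Step 3. Doubling of variables.} Let $u,v$ be two subsequential limits. Let $L>0$ be a Lipschitz constant of all the $H_\ell$ in $y$, for the norm $\|\cdot\|$, and let $\tau=T\wedge(4L)^{-1}$. It suffices to prove that $u=v$ on $[0,\tau]$, since the argument can be repeated. Suppose that $\varpi:=\sup_{[0,\tau]\times\R^d}\|u-v\|>0$, and set
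\[
\chi(\zeta,\zeta')=\frac{|\zeta-\zeta'|^2}{2\ep}+3L\varpi t+\frac{\gamma}{\tau-t}+\gamma\sqrt{1+|x|^2}.
\]
For small $\gamma$, the function $\|u(\zeta)-v(\zeta')\|-\chi$ attains a maximum which is at least $\varpi/8$. If $\ep$ is then taken small, uniform continuity shows that the maximum point is interior and that $\|u(\zeta)-v(\zeta')\|<2\varpi$ there.

Apply Lemma \ref{jets} with $\varphi_\ell=\ell\cdot u$, $\psi_\ell=-\ell\cdot v$ and small $r$. Put
\[
a=u(\zeta_1),\qquad b=v(\zeta_1'),\qquad \rho=\|a-b\|\in(0,2\varpi),\qquad S=\cL(a-b).
\]
With derivatives evaluated at $\zeta_1$ and $\zeta_1'$, define
\[
\lambda_\ell=H_\ell(a,\nabla_x\Phi,\nabla_x^2\Phi)-\partial_t\Phi,\qquad
\mu_\ell=H_\ell(b,-\nabla_x\Psi,-\nabla_x^2\Psi)+\partial_t\Psi .
\]
Lemma \ref{jets}(ii) gives
\[
\partial_t\Phi+\partial_t\Psi\ge3L\varpi-2r,\qquad |\nabla_x\Phi+\nabla_x\Psi|\le\gamma+2r,\qquad \nabla_x^2\Phi+\nabla_x^2\Psi\le(\gamma+2r)I .
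\]
Hence $\lambda_\ell-\mu_\ell\le-L\varpi+C(\gamma+r)$, where $C$ depends only on the functions $H_\ell$. This is negative when $\gamma$ and $r$ are small.

\emph{Step 4. The contradiction.} Since $\rho>0$, the elements of $S$ are linearly independent. So there is $k\in\R^n$ with $\lambda_\ell<\ell\cdot k<\mu_\ell$ for all $\ell\in S$. Let
\[
c=\tfrac12(a+b)\in D,\qquad z=\Pi(c+hk),\qquad p=k+(c-z)/h .
\]
For small $h$ the point $z$ is close to $c$, so $\cL(a-z)\subset S$ and $\cL(z-b)\subset S$. By Lemma \ref{jets}(i), $\|u-z\|-\Phi$ has a local maximum at $\zeta_1$, and $\|v-z\|-\Psi$ has one at $\zeta_1'$.

By \eqref{ent} for $u$, some $\ell\in\cL(a-z)$ satisfies $\ell\cdot p\le\lambda_\ell<\ell\cdot k$. Then $\ell\cdot(c-z)<0$, and
\[
\|a-z\|=\ell\cdot(a-c)+\ell\cdot(c-z)<\rho/2 .
\]
By \eqref{ent} for $v$, some $\ell'\in\cL(z-b)$ satisfies $\ell'\cdot p\ge\mu_{\ell'}>\ell'\cdot k$. Then $\ell'\cdot(z-c)<0$, and in the same way $\|z-b\|<\rho/2$. These two bounds contradict the triangle inequality.
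\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
We first treat cylinder data. Let $0=t_0<\dots<t_k=T$. Suppose that $\xi$ is a bounded Lipschitz $D$-valued function of $B_{t_1},\dots,B_{t_k}$. Suppose also that $f=F(X_t,y,z)$, where $F$ is Lipschitz and $X\in M_G^0$ is built on the same partition.

We argue by backward induction. Assume that $Y^m_{t_{j+1}}$ converges in $L_G^4$ to a bounded Lipschitz $D$-valued function of $B_{t_1},\dots,B_{t_{j+1}}$. Replace the terminal value on $[t_j,t_{j+1}]$ by this limit. By \eqref{est} and Theorem \ref{doob}, the error tends to zero in $S_G^2$ on this interval, and in $L_G^4$ at time $t_j$. The new solution is
\[
u^m(t_{j+1}-t,B_t;B_{t_1},\dots,B_{t_j}),
\]
where $u^m$ is as in Lemma \ref{markov} for each value of the parameters. By \eqref{est}, $u^m$ is bounded and Lipschitz in the parameters, uniformly in $m$. So it converges boundedly and locally uniformly in all its variables. This gives convergence in $S_G^2$ on $[t_j,t_{j+1}]$, as well as the induction hypothesis at $t_j$.

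For general data, fix $\ep\in(0,1)$. Since $\Pi$ is Lipschitz, there is a $D$-valued cylinder variable $\tilde\xi$ with $\|\xi-\tilde\xi\|_{L_G^\beta}\le\ep$. Let $(y_k,z_k)$ be a dense sequence in $\R^n\times\R^d$, and put
\[
\tilde f^i(t,y,z^i)=\min_{k\le k_0}\big\{X_t^{i,k}+\kappa(|y-y_k|+|z^i-z_k|)\big\},
\]
where $X^{i,k}\in M_G^0$ approximates $f^i(\cdot,y_k,z_k)$ in $M_G^\beta$. Then $\tilde f$ satisfies (A2) with the same $\kappa$. For large $k_0$ and good approximations,
\[
|f-\tilde f|(t,y,z)\le\eta_t+\ep(1+|y|^2+|z|^2),\qquad\|\eta\|_{M_G^\beta}\le\ep .
\]
If $f$ does not depend on $z$, we omit $z$ from these formulas.

Let $\tilde Y^m$ correspond to $(\tilde\xi,\tilde f)$, and let $h=(f-\tilde f)(\cdot,Y^m,Z^m)$. As in \eqref{mom}, $Y^m$ and $\tilde Y^m$ are bounded in $S_G^4$, uniformly in $m$ and $\ep$. Our assumption gives $\|\int_0^T|h_s|ds\|_{L_G^2}\le C\ep$. Hence $\int_0^T|Y^m-\tilde Y^m||h|ds$ has norm at most $C\ep$ in $L_G^{4/3}$. By \eqref{est} and Theorem \ref{doob},
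\[
\sup_m\|Y^m-\tilde Y^m\|_{S_G^2}^2\le C\ep .
\]
Since $\tilde Y^m$ converges to a $D$-valued process, so does $Y^m$.
\end{proof}

\subsection{Uniform estimates of $Z^m$, $K^m$ and $p^m$}

\begin{lemma}\label{unif}
If $D$ is balanced and max-closed, then
\[
\|Z^m\|_{H_G^4}+\|K_T^m\|_{L_G^4}+\Big\|\int_0^T|p_s^m|ds\Big\|_{L_G^2}\le C .
\]
\end{lemma}

\begin{proof}
After a translation, $D$ contains the ball of radius $\rho_0>0$ about $0$. Let $\bar y_i=\sup_{y\in D}y_i\le\infty$. We first show that
\begin{equation}\label{push}
w\cdot(y-\Pi y)\le\sum_iw_i(y_i-\bar y_i)^+ .
\end{equation}
Let $a=\Pi y$ and $v_i=w_i1_{\{a_i<\bar y_i\}}$. Consider the facets which contain $a$. For a facet $y_i\le c$ we have $v_i=0$. For a facet $y_i/w_i-y_j/w_j\le c$, the equality $a_j=\bar y_j$ forces $a_i=\bar y_i$, so $v_i/w_i\le v_j/w_j$. By Lemma \ref{proj}, the normals of the remaining facets have no positive coordinate. Hence $a+\ep v\in D$ for small $\ep>0$, and $(y-a)\cdot v\le0$. This proves \eqref{push}.

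Next, fix $i$ with $\bar y_i<\infty$. Put $\delta=(Y^{m,i}-\bar y_i)^+$ and $f^0_s=|f^i(s,Y_s^m,0)|$. Where $\delta>0$ we have $p^{m,i}\ge m\delta$. For large $m$, Young's inequality gives
\[
4\delta^3\big(f^0+\kappa|Z^{m,i}|-m\delta\big)-6\sigma_0^2\delta^2|Z^{m,i}|^2\le m^{-3}(f^0)^4-\tfrac m2\delta^4 .
\]
It\^o's formula for $e^{-ms/2}\delta_s^4$ and Lemma \ref{mart}(i) yield $\delta_t^4\le2m^{-4}\E_t[\sup_s(f_s^0)^4]$. By \eqref{mom} and Theorem \ref{doob}, we obtain $\|m\delta\|_{S_G^4}\le C$.

Now take the scalar product of \eqref{pen} with $w$:
\[
-w\cdot K_T^m=w\cdot\Big(Y_0^m-\xi-\int_0^Tf\,ds+\int_0^TZ^mdB\Big)+\int_0^Tw\cdot p^mds .
\]
All the coordinates of $K_T^m$ are non-positive. So \eqref{push} gives
\begin{equation}\label{K}
\|K_T^m\|_{L_G^4}\le C(1+\|Z^m\|_{H_G^4}).
\end{equation}
Finally, $Y^m\cdot p^m\ge\rho_0|p^m|$. It\^o's formula for $|Y^m|^2$ therefore gives
\[
\int_0^T\big(\sigma_0^2|Z^m|^2+2\rho_0|p^m|\big)ds\le|\xi|^2+2\int_0^TY^m\cdot(f\,ds-Z^mdB-dK^m).
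\]
By \eqref{mom} and the Burkholder--Davis--Gundy inequality, the $L_G^2$ norm of the right-hand side is at most $C(1+\|Z^m\|_{H_G^4}+\|K_T^m\|_{L_G^4})$. That of the left-hand side is at least $\sigma_0^2\|Z^m\|_{H_G^4}^2$. Together with \eqref{K}, this bounds $Z^m$, and then the other two terms.
\end{proof}

\subsection{Sets which are not balanced}

Fix an interior point $y^*$ of $D$. Let $\cN$ be the set of unit vectors $\nu$ for which there are $b\in\partial D$ and $\rho>0$ such that $D$ contains the ball of radius $\rho$ about $b-\rho\nu$. In that case $\nu$ is the only outward unit normal at $b$.

\begin{lemma}\label{geom}
Suppose that $D$ is not balanced. After a permutation of the coordinates, $D=D'\times D''$, where $D''$ may be absent and $D'$ has the following property. There are positive weights $w$ such that, for each coordinate $i$ of $D'$, some $\nu^i\in\cN(D')$ satisfies
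\begin{equation}\label{gain}
0<|\nu^i_i|w_i<\sum_{j\ne i}|\nu^i_j|w_j .
\end{equation}
\end{lemma}

\begin{proof}
We first check that $D$ is an intersection of half-spaces with normals in $\cN$. Let $y\notin D$ and $\rho_0=\mathrm{dist}(y^*,\partial D)$. Choose an interior point $c=y^*+t(y-y^*)$, $0<t<1$, at a small distance $\rho$ from $\partial D$. If $b$ is a nearest boundary point, then $\nu=(b-c)/\rho\in\cN$. Since $\nu\cdot(y^*-b)\le-\rho_0$, we get
\[
t\,\nu\cdot(y-b)\ge(1-t)\rho_0-\rho .
\]
This is positive for small $\rho$, because $1-t\ge\mathrm{dist}(y,D)/|y-y^*|$.

Join two indices $i\ne j$ by an edge for each $\nu\in\cN$ with $\nu_i\nu_j\ne0$. We now obtain \eqref{gain} on a non-empty set of indices, with $w=0$ elsewhere. If some $\nu\in\cN$ has at least three non-zero coordinates, take $w_j=1/|\nu_j|$ on its support.

Otherwise, assign to a step from $i$ to $j$ along $\nu$ the gain $|\nu_j/\nu_i|$. Suppose that the product of the gains along every closed walk is $1$. Then there are positive weights with $|\nu_i|w_i=|\nu_j|w_j$ on all edges, and $D$ is balanced. So some closed walk has product $\Gamma\ne1$. A shortest such walk has no repeated vertex, and by reversing it we may assume that $\Gamma>1$. If it has $k$ steps, define $w$ along it by $|\nu_j|w_j=\Gamma^{1/k}|\nu_i|w_i$.

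In both cases, add adjacent indices one at a time, each with a sufficiently small positive weight. The new index satisfies \eqref{gain}, and the earlier inequalities are preserved. The procedure ends with a connected component of the graph. Every $\nu\in\cN$ is supported either in this component or in its complement, which gives the product decomposition.
\end{proof}

We can keep the coordinates of $D''$ constant. So, in the rest of this subsection, we assume that $D=D'$.

For bounded $g$, the inclusion
\begin{equation}\label{ode}
\dot x=g-p,\qquad p\in N(x),
\end{equation}
has a unique solution from each point of $D$, and $|p|\le|g|$. The solutions of $\dot x=g-m(x-\Pi x)$ converge to it if their initial points converge; see \cite{Br}. Write $(y,y')\rightsquigarrow(z,z')$ if one piecewise constant $g$ drives $y$ to $z$ and $y'$ to $z'$. By convexity, a constant force gives
\begin{equation}\label{trans}
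(y,y+v)\rightsquigarrow(z,z+v)\quad\text{whenever these four points are in }D.
\end{equation}
The sets $N(x)$ are cones, so we may change time in \eqref{ode}. Each such move can therefore be made on any interval of length $h$, with a continuous force which vanishes at both ends and is bounded by $C/h$.

\begin{lemma}\label{press}
Let $\nu\in\cN$, with boundary point $b$, and let $v\in\R^n$. For small $r>0$, we have $(y^*,y^*+rv)\rightsquigarrow(b,b+r\tilde v)$, where $\tilde v\to v-(\nu\cdot v)\nu$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $R=|v|+1$. By \eqref{trans}, we can move the pair to $(b-Rr\nu,\,b-Rr\nu+rv)$, since both points lie in the interior ball at $b$. Then apply the force $\nu$ for a time $2Rr$. The first point reaches $b$ and stays there.

The second point $x$ stays within $O(r)$ of $b$. Since the normal at $b$ is unique, $p=|p|(\nu+o(1))$. So the component of $x$ orthogonal to $\nu$ changes by $o(r)$. The quantity $\nu\cdot(x-b)$ is non-positive and non-decreasing. It starts above $-2Rr$ and grows at unit speed in the interior of $D$. Hence $x$ meets $\partial D$. From then on, the interior ball gives $-Cr^2\le\nu\cdot(x-b)\le0$.
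\end{proof}

The next lemma is where volatility uncertainty enters.

\begin{lemma}\label{die}
Let $\mathcal J$ be a finite set not containing $0$, and let $\ep>0$. From the increments of $W$ on any interval, one can build a random variable $J\in\mathcal J\cup\{0\}$ such that all the indicators $1_{\{J=j\}}$ belong to $L_G^1$ and
\[
\E[1_{\{J=j\}}]\ge1-\ep\quad(j\in\mathcal J),\qquad q:=\E[1_{\{J\ne0\}}]<1 .
\]
The distribution of $J$ does not depend on the interval.
\end{lemma}

\begin{proof}
Divide the interval into $k$ equal parts, and let $\zeta_1,\dots,\zeta_k$ be the corresponding variables of Lemma \ref{coin}. Choose disjoint open intervals $I_j\subset(\underline\pi,\bar\pi)$. Let $J=j$ if $k^{-1}\sum_l\zeta_l\in I_j$, and let $J=0$ if there is no such $j$.

Condition successively on the $\zeta_l$. For every $\pi\in[\underline\pi,\bar\pi]$, this shows that $\E[\phi(\zeta_1,\dots,\zeta_k)]$ is at least the mean of $\phi$ under independent Bernoulli($\pi$) variables. The law of large numbers gives the first inequality for large $k$. Since $J=0$ when all the $\zeta_l$ vanish, we have $q\le1-(1-\bar\pi)^k$.
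\end{proof}

\begin{proposition}\label{nonuniq}
If $D$ is not balanced, there is a generator $f=f(t,\omega)\in\bigcap_\alpha S_G^\alpha$ such that \eqref{eq} with $\xi=y^*$ has two solutions satisfying (SC).
\end{proposition}

\begin{proof}
\emph{Step 1. The scenarios.} Let $\mathcal J=\{\pm1,\dots,\pm n\}$. For $1\le i\le n$, define
\[
v^i_i=w_i,\qquad v^i_l=-\mathrm{sgn}(\nu^i_i\nu^i_l)w_l\quad(l\ne i),\qquad v^{-i}=-v^i .
\]
Let $\tilde v^{\pm i}$ be given by Lemma \ref{press} for $\nu^i$ and $v^{\pm i}$, and put $v^0=\tilde v^0=0$. By \eqref{gain}, as $r\to0$,
\[
\pm\tilde v^{\pm i}_i\to w_i+|\nu^i_i|\Big(\sum_{l\ne i}|\nu^i_l|w_l-|\nu^i_i|w_i\Big)>w_i .
\]
Fix $r$ so small that $\pm\tilde v_i^{\pm i}>w_i$ for all $i$. We also require the cube about $y^*$ of half-side $r\max_j(|v^j|+|\tilde v^j|)$ to lie in the interior of $D$.

Take $J$ as in Lemma \ref{die}, and let $\eta=r\tilde v^J$. If $\ep$ is small, then $\E[\eta_i]>rw_i$ and $\E[-\eta_i]>rw_i$ for every $i$. Since $|v_i^j|\le w_i$, there are numbers $\lambda_i^j\in[0,1]$ with
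\begin{equation}\label{mix}
(1-\lambda_i^j)\E[\eta_i]-\lambda_i^j\E[-\eta_i]=rv_i^j,\qquad j\in\mathcal J .
\end{equation}

\emph{Step 2. One round.} Let $t_k=T-T/(2k)$ for $k\ge1$. Divide $[t_k,t_{k+1}]$ into thirds, and build a copy $J_k$ of $J$ on the middle third. Define states by $S_1=1$ and $S_{k+1}=J_k1_{\{S_k\ne0\}}$. We construct $Y$ and $Y'$, with a common generator, in such a way that
\[
(Y_{t_k},Y'_{t_k})=(y^*,\,y^*+rv^{S_k})\quad\text{for all }k .
\]
On $[0,t_1]$, let $f=0$ and let both processes be constant. Do the same on $[t_k,t_{k+1}]$ if $S_k=0$.

Suppose that $S_k=j\ne0$, and put $\eta=r\tilde v^{J_k}$. On the middle third, let $f=0$ and
\[
Y^i_t=y_i^*+\lambda_i^j\E_t[-\eta_i],\qquad Y'^i_t=y_i^*+(1-\lambda_i^j)\E_t[\eta_i].
\]
These are $G$-martingales which stay in the cube. So they solve \eqref{eq} with $p=0$ and with $Z,K$ given by Lemma \ref{mart}(ii). The difference $Y'-Y$ equals $\eta$ at the right end of this third. By \eqref{mix}, it equals $rv^j$ at the left end.

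On the last third, $J_k$ is already known. By Lemma \ref{press} and \eqref{trans}, there is a move from $(y^*,y^*+rv^{J_k})$ to the pair at the right end of the middle third. No move is needed if $J_k=0$. We run this move backward in time from $t_{k+1}$, and take its force as $f$. This solves \eqref{eq} with $Z=0$, with $K$ constant, and with $p$ from \eqref{ode}.

On the first third, we use \eqref{trans} in the same way. It takes the pair at the left end of the middle third back to $(y^*,y^*+rv^j)$.

\emph{Step 3. Summation.} Only finitely many different moves occur. So, in round $k$, the generator and both densities $p,p'$ are bounded by $Ck^21_{\{S_k\ne0\}}$. They are finite sums of deterministic functions multiplied by indicators in $L_G^1$, and $f$ is continuous in time. The contributions of this round to $Y-y^*$, $Z$, $K$, and to their primed versions, also vanish on $\{S_k=0\}$.

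We have $\E[1_{\{S_k\ne0\}}]=q^{k-1}$. By Lemma \ref{mart}(ii) and H\"older's inequality, the sums over $k$ converge in $S_G^\alpha$, $H_G^\alpha$, $M_G^\alpha$ or $L_G^\alpha$, as appropriate, for every $\alpha$. We obtain two solutions satisfying (SC), with $Y_T=Y_T'=y^*$ and $Y_0'-Y_0=rv^1\ne0$.
\end{proof}

\begin{proposition}\label{div}
If $D$ is not balanced, there are data, with $f=f(t,\omega)$, for which no subsequence of $Y_{T/2}^m$ converges in $L_G^1$.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof. Let $f_k=f1_{[0,t_k]}$. Let $\xi_k=y^*$ for even $k$, and $\xi_k=y^*+rv^{S_k}$ for odd $k$. The penalized solution with data $(\xi_k,f_k)$ has a deterministic value $y_k^m$ at time $T/2$. We claim that
\begin{equation}\label{alt}
\lim_my_k^m=y^*\quad(k\text{ even}),\qquad\lim_my_k^m=y^*+rv^1\quad(k\text{ odd}).
\end{equation}
Proceed backward through the finitely many thirds before $t_k$. At each endpoint, the penalized solution is a function of the variables $J_l$ already observed, and we check that it converges to $Y$ or $Y'$. On an outer third, this follows from the convergence recalled after \eqref{ode}. On a middle third, the terminal values lie in a cube contained in $D$ when $m$ is large. The penalized solution there is then their conditional $G$-expectation, which converges. This proves \eqref{alt}.

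Let $\theta=2\Delta_{T/2}/(\Sigma T)\in[0,1]$. Let $\chi_k$ be the piecewise linear partition of unity on $(0,1]$ with nodes $1/l$, $l\ge1$, and $\chi_k(1/k)=1$. Set $\chi_k(0)=0$ and
\[
\bar\xi=y^*+\sum_k\chi_k(\theta)(\xi_k-y^*),\qquad\bar f=f+\sum_k\chi_k(\theta)(f_k-f).
\]
The series converge absolutely in $L_G^\beta$ and $S_G^\beta$, and $\bar\xi\in D$. Moreover,
\[
|\bar\xi-\xi_k|\le C(1-\chi_k(\theta)),\qquad|\bar f-f_k|\le(1-\chi_k(\theta))|f| .
\]
Let $Y^m$ correspond to $(\bar\xi,\bar f)$. For fixed $m$, regard the penalty as part of the generator and apply Proposition \ref{stab} with parameter $0$. It shows that $Y_{T/2}^m=y_k^m$ on $\{\theta=1/k\}$.

Choose a weakly continuous family $P_\vartheta\in\mathcal P$, $\vartheta\in[0,1]$, of Wiener measures with constant covariance, such that $\theta=\vartheta$ under $P_\vartheta$. For $\zeta\in L_G^1$, the map $\vartheta\mapsto E_{P_\vartheta}[\zeta]$ is a uniform limit of continuous maps, so it is continuous. If $\zeta$ were the limit of a subsequence of $Y^m_{T/2}$, then $E_{P_{1/k}}[\zeta]$ would alternate between the two values in \eqref{alt}. This contradicts continuity at $\vartheta=0$.
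\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (a)]
If $D$ is balanced, apply Lemma \ref{proj}, Proposition \ref{cons} and Theorem \ref{conv}. If it is not, apply Propositions \ref{nonuniq} and \ref{div}.
\end{proof}

\begin{proof}[Proof of (b)]
Let $D$ be balanced and max-closed. By Lemma \ref{unif} and Theorem \ref{conv}, $Y^m$ converges in $S_G^2$ to a $D$-valued process $Y$. It\^o's formula for $|Y^m-Y^l|^2$ and Lemma \ref{unif} give
\[
\|Z^m-Z^l\|_{H_G^2}^2\le C\|Y^m-Y^l\|_{S_G^2}.
\]
So $Z^m$ converges. By \eqref{pen}, $A^m$ converges too, and the limit satisfies \eqref{eq}. Take $\Lambda^m=-\int_0^\cdot p^mds$. For $x\in D$ we have $(x-Y^m)\cdot p^m\le0$. Hence the supremum in (ASC) is at most $\sup_t|Y_t^m-Y_t|\int_0^T|p^m|ds$, which tends to zero in $L_G^1$. Thus (ASC) holds.

For the converse, by (a) we may assume that $D$ is balanced but not max-closed. It then has a facet with normal $\nu=e_i/w_i+e_j/w_j$. Let $b$ be a relative interior point of this facet, and let $v=w_ie_i-w_je_j$. Recall \eqref{Delta}. For a bounded step process $\eta$ with values in $L_G^1$, define $K\in\cK$ by
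\[
dK^i=-w_i(\eta^+d\Delta+\eta^-d\Delta'),\qquad dK^j=-w_j(\eta^+d\Delta'+\eta^-d\Delta),
\]
the other coordinates being zero. Put $U=v\cdot K$ and $Y=b+Uv/|v|^2$. A direct computation gives
\[
dY=dK+\Sigma|\eta|\frac{\nu}{|\nu|^2}dt,\qquad dU=\Sigma(w_j^2\eta^+-w_i^2\eta^-)dt-|v|^2\eta\,d\Delta .
\]
So $Y$ satisfies \eqref{eq} and (SC) with $f=0$, provided that it stays in the facet.

Let $0=t_1<t_2<\cdots$ increase to $T$, and let $h_k=t_{k+1}-t_k$. Define $c_1=1$ and $c_{k+1}=c_k(1-2^k\Delta_{t_{k+1}}/h_k)^+$. On the two halves of $[t_k,t_{k+1}]$, take
\[
\eta=\frac{\ep c_kw_i^2}{kh_k}\qquad\text{and}\qquad\eta=-\frac{\ep c_kw_j^2}{kh_k},
\]
respectively. The oscillation of $U$ on this interval is at most $C\ep/k$, and the $dt$ term integrates to zero. If $c_{k+1}>0$, then $|U_{t_{k+1}}-U_{t_k}|\le C\ep2^{-k}$. If $c_{k+1}=0$, then $U$ is constant after $t_{k+1}$. It follows that
\[
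\sup_{t_k\le t<T}|U_t-U_{t_k}|\le C\ep/k .
\]
For small $\ep$, the process $Y$ therefore stays in the facet and is the uniform limit of the solutions $Y_{\cdot\wedge t_k}$. By Propositions \ref{stab} and \ref{cons}, the penalized solutions with data $(Y_T,0)$ converge to $Y$.

Under a measure $P\in\mathcal P$ with $\Delta\equiv0$, all the $c_k$ equal $1$. Then $Y$ is deterministic, and its variation is a positive multiple of $\sum_k1/k=\infty$. So $Y$ is not a $P$-semimartingale. On the other hand, (ASC) and Fatou's lemma imply that $A$ has finite variation under $P$. Hence $Y$ is not the first component of a solution satisfying (ASC).
\end{proof}

\begin{proof}[Proof of (c)]
Let $D$ be a product of intervals, and let $(Y,Z,A)$ and $(Y',Z',A')$ be two solutions satisfying (ASC). The argument of \cite[Section 3.2]{LS} applies to each $\delta=Y^i-Y'^i$, as follows. Approximation of $\delta$ by step processes shows that
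\[
\int_t^T\delta\,d(A^i-\Lambda^{m,i}+K^{m,i})\to0\quad\text{in }L_G^1 .
\]
Let $\phi:[0,T]\to[0,1]$ be continuous. Then $x=Y-\phi\delta e_i$ takes values in $D$. Letting $\phi$ tend to $1_{[t,T]}$, we see that $\int_t^T\delta\,d\Lambda^{m,i}$ is bounded above by the supremum in (ASC). The same statements hold for $-\delta$ and $A'$. So the proof of \eqref{gron} goes through with no penalty and with $g=0$. Hence $Y=Y'$, and then $Z=Z'$ and $A=A'$.

Now suppose that $D$ is not a product of intervals. By (a), we may assume that it is balanced. It then has a facet whose outward normal $\nu$ has exactly two non-zero coordinates $i,j$. Let $b$ be a relative interior point of this facet. Let $v$ be orthogonal to $\nu$ in the $(i,j)$-plane, with $v_i>0$. Put
\[
K^{(1)}=-\ep\Delta\,e_i/v_i,\qquad K^{(2)}=-\ep\Delta'e_j/|v_j| .
\]
Let $(K,K')=(K^{(1)}+K^{(2)},0)$ if $v_j>0$, and let $(K,K')=(K^{(1)},K^{(2)})$ if $v_j<0$. In both cases $K,K'\in\cK$ and $v\cdot(K_t'-K_t)=\ep\Sigma t$. For small $\ep$, the processes
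\[
Y_t=b+\frac{v\cdot K_t}{|v|^2}\,v,\qquad Y_t'=b+\frac{v\cdot K_t'-\ep\Sigma T}{|v|^2}\,v
\]
stay in the facet. They agree at time $T$ and differ at time $0$.

The process $Y$ solves \eqref{eq} with $f\equiv\nu$, $Z=0$ and $A=\Lambda-K$, where
\[
\Lambda_t=-\big(t-\nu\cdot K_t/|\nu|^2\big)\nu .
\]
For small $\ep$, the factor in parentheses is increasing. So (ASC) holds with the constant sequence $(\Lambda,K)$. The same argument applies to $Y'$, which gives two solutions for the same data.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} Ph. B\'enilan and M. G. Crandall, Completely accretive operators, in \emph{Semigroup Theory and Evolution Equations}, Dekker, 1991, 41--75.
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CDS} L. Caffarelli, D. De Silva and O. Savin, The two membranes problem for different operators, arXiv:1601.02548.
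\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem{DI} P. Dupuis and H. Ishii, On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications, Stochastics Stochastics Rep. 35 (1991), 31--62.
\bibitem{E} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.
\bibitem{GP} A. Gegout-Petit and E. Pardoux, \'Equations diff\'erentielles stochastiques r\'etrogrades r\'efl\'echies dans un convexe, Stochastics Stochastics Rep. 57 (1996), 111--128.
\bibitem{HJPS1} M. Hu, S. Ji, S. Peng and Y. Song, Backward stochastic differential equations driven by $G$-Brownian motion, Stochastic Process. Appl. 124 (2014), 759--784.
\bibitem{HJPS2} M. Hu, S. Ji, S. Peng and Y. Song, Comparison theorem, Feynman--Kac formula and Girsanov transformation for BSDEs driven by $G$-Brownian motion, Stochastic Process. Appl. 124 (2014), 1170--1195.
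\bibitem{HWZ} M. Hu, F. Wang and G. Zheng, Quasi-continuous random variables and processes under the $G$-expectation framework, arXiv:1410.3207.
\bibitem{LL} H. Li and G. Liu, Multi-dimensional reflected backward stochastic differential equations driven by $G$-Brownian motion with diagonal generators, J. Theoret. Probab. 37 (2024).
\bibitem{LLZ} H. Li, P. Luo and M. Zhu, Doubly reflected backward SDEs driven by $G$-Brownian motion with quadratic generator, arXiv:2604.23656.
\bibitem{LP} H. Li and S. Peng, Reflected BSDE driven by $G$-Brownian motion with an upper obstacle, arXiv:1709.09817.
\bibitem{LPS} H. Li, S. Peng and A. Soumana Hima, Reflected solutions of backward stochastic differential equations driven by $G$-Brownian motion, Sci. China Math. 61 (2018), 1--26.
\bibitem{LS} H. Li and Y. Song, Backward stochastic differential equations driven by $G$-Brownian motion with double reflections, J. Theoret. Probab. 34 (2021), 2285--2314.
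\bibitem{LinS} Y. Lin and A. Soumana Hima, Reflected stochastic differential equations driven by $G$-Brownian motion in non-convex domains, arXiv:1703.03238.
\bibitem{Liu} G. Liu, Multi-dimensional BSDEs driven by $G$-Brownian motion and related system of fully nonlinear PDEs, arXiv:1811.07773.
\bibitem{PR} E. Pardoux and A. R\u{a}\c{s}canu, Backward stochastic differential equations with subdifferential operator and related variational inequalities, Stochastic Process. Appl. 76 (1998), 191--215.
\bibitem{P} S. Peng, \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}, Springer, 2019.
\bibitem{PZ} S. Peng and Q. Zhou, A hypothesis-testing perspective on the $G$-normal distribution theory, arXiv:1909.03530.
\bibitem{S11} Y. Song, Some properties on $G$-evaluation and its applications to $G$-martingale decomposition, Sci. China Math. 54 (2011), 287--300.
\end{thebibliography}

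\end{document}
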